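\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\def\bA{\boldsymbol{A}}\def\bB{\boldsymbol{B}}\def\bD{\boldsymbol{D}}
\def\bE{\boldsymbol{E}}\def\bF{\boldsymbol{F}}\def\bG{\boldsymbol{G}}
\def\bH{\boldsymbol{H}}\def\bI{\boldsymbol{I}}\def\bN{\boldsymbol{N}}
\def\bP{\boldsymbol{P}}\def\bQ{\boldsymbol{Q}}\def\bS{\boldsymbol{S}}
\def\bT{\boldsymbol{T}}\def\bU{\boldsymbol{U}}\def\bY{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}\def\bb{\boldsymbol{b}}\def\bbf{\boldsymbol{f}}
\def\bt{\boldsymbol{t}}\def\bu{\boldsymbol{u}}\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\div{\operatorname{div}}\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}\def\sgn{\operatorname{sgn}}
\def\Rey{\mathrm{Re}}\def\We{\mathrm{We}}\def\dd{\,\mathrm d}
\newcommand{\proof}{{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

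\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\setlength\parindent{0pt}
\setlength\parskip{3pt}

\begin{center}
{\Large\bf Existence and stress singularity\\[0.1cm]
for steady flows of Giesekus and Phan-Thien--Tanner fluids\\[0.2cm]
around a re-entrant corner}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the existence of steady planar flows around a re-entrant corner for the Giesekus and the linear Phan-Thien--Tanner models, with a solvent viscosity and without stress diffusion. We show that these flows have the singularity predicted by the formal asymptotics of Renardy and Evans. The velocity gradient has the Newtonian size $r^{\lambda-1}$, whereas outside thin wall layers the polymer stress grows like $r^{-(1-\lambda)(3-\lambda)/4}$ for the first model and like $r^{-4(1-\lambda)/(5+\lambda)}$ for the second. Near the corner, solutions are constructed without any smallness assumption on the parameters. In a whole polygon, they are constructed for generic forces of any size and any Weissenberg number, provided that the Reynolds number and the polymer viscosity are small. The Oldroyd-B model is outside the scope of the method.
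\end{abstract}

\section{Introduction}

\subsection{Presentation of the result}

This article deals with the steady flow of a viscoelastic fluid around a corner of angle $\omega>\pi$, such as the lip of an abrupt contraction. Two difficulties are combined in this problem. The first is already present for a Newtonian fluid: at distance $r$ from the corner the velocity gradient has size $r^{\lambda-1}$, with $\lambda=\lambda(\omega)\in(\frac12,1)$. The local Weissenberg number is therefore unbounded, however slow the flow may be. The second comes from the memory of the fluid. The stress at the corner is built up in a thin layer along the upstream wall and then carried by the flow, so that it cannot be read from the local rate of strain.

For the Giesekus model~\cite{Giesekus} and the Phan-Thien--Tanner (PTT) model~\cite{PTT}, formal arguments~\cite{Renardy97,EvansPTT,EvansG} predict that the velocity keeps its Newtonian singularity and that the polymer stress behaves as follows.
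\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & stress away from the walls & stress on the walls & thickness of the layers\\ \hline
Giesekus & $r^{-(1-\lambda)(3-\lambda)/4}$ & $r^{-(1-\lambda)/2}$ & $r^{(3-\lambda)/2}$\\
PTT & $r^{-4(1-\lambda)/(5+\lambda)}$ & $r^{-2(1-\lambda)/3}$ & $r^{(4-\lambda)/3}$
\end{tabular}
\end{center}
We construct solutions of the fully coupled equations and prove that they obey this table. To our knowledge, neither the existence of these flows nor the exponents had been established rigorously.

\subsection{Mathematical results on steady viscoelastic flows}

The existence theory starts with Renardy~\cite{Renardy85}, who obtained slow steady flows in smooth domains. Related small-data results are due to Guillop\'e and Saut~\cite{GS} and, for integral laws, to Chupin~\cite{Chupin11}. These proofs need a small Lipschitz velocity to solve the transport equation for the stress, and they do not apply at a re-entrant corner. Steady weak solutions have been studied when a diffusion term is added to the stress equation~\cite{CM}. For the time-dependent Giesekus and PTT models there are global weak solutions~\cite{Masmoudi,BLLM}, but this theory gives neither steady states nor pointwise information at a singular point of the boundary.

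\subsection{Some asymptotic results for corner flows}

\paragraph{Newtonian fluids}
The singular solutions of the Stokes system in a sector were described by Dean and Montagnon~\cite{DM} and Moffatt~\cite{Moffatt}. The corresponding expansions are justified by Kondrat'ev's theory, see~\cite{Dauge,KMR}.

\paragraph{The Oldroyd-B model}
Hinch~\cite{Hinch} found a similarity solution in which the elastic stress dominates and the velocity is not Newtonian. Its wall layers were examined in~\cite{Renardy95,RH}. These analyses are formal or numerical.

\paragraph{Shear-thinning models}
Renardy~\cite{Renardy97} obtained the PTT exponents by estimating orders of magnitude in a Newtonian velocity field. The wall layer equations of both models were derived by Hagen and Renardy~\cite{HR}. Evans~\cite{EvansPTT,EvansG} built matched expansions for both models, and these were later compared with simulations of a contraction flow~\cite{EPOR}. The related stick-slip singularity has recently been analysed by Becker and Knechtges~\cite{BK}, by asymptotic methods and in a prescribed Newtonian velocity field.

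\subsection{Outline of this paper}

Section~\ref{sec:model} contains the equations, and Section~\ref{sec:frame} the notation, the quoted results on the Stokes system and the assumptions. The theorems are stated in Section~\ref{sec:main}. The velocity and its trajectories are studied in Section~\ref{sec:velocity} and the constitutive law in Section~\ref{sec:stress}. The two are coupled in Section~\ref{sec:end}.

\section{Governing equations}\label{sec:model}

The unknowns are the velocity $\bu$, the pressure $p$ and the conformation tensor $\bA$, a symmetric positive definite $2\times2$ matrix. With $(\nabla\bu)_{ij}=\partial_ju_i$, the steady equations in a domain $\Omega\subset\R^2$ are
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\Rey\,\bu\cdot\nabla\bu-\Delta\bu+\nabla p=\frac{\varepsilon}{\We}\div\bA+\bbf,\qquad \div\bu=0,\\
&\We\big(\bu\cdot\nabla\bA-(\nabla\bu)\bA-\bA(\nabla\bu)^T\big)+\mathcal F(\bA)=0,
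\end{aligned}
\right.
\end{equation}
with $\bu=0$ on $\partial\Omega$. Here $\Rey\ge0$ and $\We>0$ are the Reynolds and Weissenberg numbers, and $\varepsilon\ge0$ is the ratio of the polymer viscosity to the solvent viscosity. The polymer stress is $\varepsilon(\bA-\bI)/\We$. The relaxation term is
\begin{equation}\label{laws}
\begin{aligned}
\mathcal F(\bA)&=(\bA-\bI)+\alpha(\bA-\bI)^2 &&\text{(Giesekus)},\\
\mathcal F(\bA)&=\big(1+\kappa\tr(\bA-\bI)\big)(\bA-\bI) &&\text{(PTT)}.
\end{aligned}
\end{equation}
Multiplying $\bu$, $p$ and $\bbf$ by $\We$ and dividing $\Rey$ by $\We$ reduces~\eqref{system} to the case $\We=1$. We make this normalisation in all the proofs.

\section{Mathematical framework and assumptions}\label{sec:frame}

\subsection{Positive tensors}

Symmetric matrices are ordered as quadratic forms. For numbers or symmetric matrices, $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. We put $\xi^\perp=(-\xi_2,\xi_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

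\begin{definition}
For positive definite matrices $\bZ_1,\bZ_2$ we set
\[
d(\bZ_1,\bZ_2)=\min\big\{\ln(t_2/t_1)\;:\;0<t_1\le1\le t_2,\ \ t_1\bZ_2\le\bZ_1\le t_2\bZ_2\big\}.
\]
\end{definition}
This is Hilbert's projective distance between the pairs $(\bZ_1,1)$ and $(\bZ_2,1)$. It is invariant under $\bZ\mapsto\bQ\bZ\bQ^T$ for invertible $\bQ$, and it is equivalent to $|\bZ_1-\bZ_2|$ on each set $\{\Lambda^{-1}\bI\le\bZ\le\Lambda\bI\}$.

If $\bA=\bQ\bZ\bQ^T$ and $\bG=\bQ^T\bQ$, then $\mathcal F(\bA)=\bQ\,\mathcal F_{\bG}(\bZ)\,\bQ^T$, where
\begin{equation}\label{FG}
\begin{aligned}
\mathcal F_{\bG}(\bZ)&=\alpha\bZ\bG\bZ+(1-2\alpha)\bZ-(1-\alpha)\bG^{-1}&&\text{(Giesekus)},\\
\mathcal F_{\bG}(\bZ)&=\big(1-2\kappa+\kappa\tr(\bG\bZ)\big)(\bZ-\bG^{-1})&&\text{(PTT)}.
\end{aligned}
\end{equation}

\subsection{The Stokes system in a sector}

Let $\Sigma_\rho=\{0<r<\rho,\ |\theta|<\omega/2\}$. Its two straight sides are called the walls. For $\pi<\omega<2\pi$, let $\lambda$ be the smallest positive root of
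\[
\sin(\lambda\omega)+\lambda\sin\omega=0.
\]
As a function of $\lambda$, the left-hand side is concave on $[0,\pi/\omega]$, positive at $1/2$ and negative at $\pi/\omega$. Hence $1/2<\lambda<\pi/\omega$. Put
\[
\phi(\theta)=\frac{\cos((1+\lambda)\theta)}{\cos((1-\lambda)\theta)},\qquad
\Phi(\theta)=\cos((1-\lambda)\theta)\big(\phi(\theta)-\phi(\omega/2)\big),\qquad
\bU=\nabla^\perp\big(r^{1+\lambda}\Phi(\theta)\big).
\]
We have $\phi'=-(\sin2\lambda\theta+\lambda\sin2\theta)/\cos^2((1-\lambda)\theta)$. The function $\sin2\lambda\theta+\lambda\sin2\theta$ vanishes at $0$ and at $\omega/2$. Its derivative $4\lambda\cos((1+\lambda)\theta)\cos((1-\lambda)\theta)$ changes sign exactly once on $[0,\omega/2]$ and is negative at $\omega/2$. It follows that
\begin{equation}\label{Phi}
\Phi>0\ \text{ for }|\theta|<\omega/2,\qquad \Phi=\Phi'=0\ \text{ and }\ \Phi''>0\ \text{ at }\theta=\pm\omega/2.
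\end{equation}
Since $r^{1+\lambda}\Phi$ is biharmonic, $\bU$ solves the homogeneous Stokes system and vanishes on the walls.

We quote two classical facts about $H^1$ solutions of
\begin{equation}\label{stokes}
-\Delta\bv+\nabla p=\div\bT,\qquad\div\bv=0.
\end{equation}
\begin{enumerate}
\item[(S1)] \emph{Schauder estimate}~\cite{GM}. Let $D$ be the unit disc or half-disc, let $D'=\frac12D$ and $0<\sigma<1$. If $\bv$ solves~\eqref{stokes} in $D$ and vanishes on the flat part of $\partial D$, if there is one, then
$\|\nabla\bv\|_{C^\sigma(D')}\lesssim\|\nabla\bv\|_{L^2(D)}+\|\bT\|_{C^\sigma(D)}$.
\item[(S2)] \emph{Expansion at a vertex}~\cite{Dauge}, \cite[Section 5.1]{KMR}. There is $\lambda'$, with $\lambda'>\lambda$ if $\pi<\omega<2\pi$ and $\lambda'>1$ if $\omega<\pi$, for which the following holds. If $\bv$ solves~\eqref{stokes} in $\Sigma_1$ with $\bT=0$ and vanishes on the walls, then for some $k\in\R$
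\[
|k|+\rho^{-\lambda'}\|\nabla(\bv-k\bU)\|_{L^2(\Sigma_\rho)}\lesssim\|\nabla\bv\|_{L^2(\Sigma_1)}\qquad(0<\rho\le1).
\]
When $\omega<\pi$, we have $k=0$ and the term $k\bU$ is absent.
\end{enumerate}

We set $\beta=1/2$ for the Giesekus model and $\beta=2/3$ for the PTT model, and we define
\begin{equation}\label{exponents}
a=\frac{3-\lambda}2,\qquad \nu=2a-2\beta(1-\lambda),\qquad
m=\frac{(1-\beta)(1-\lambda)}\nu-1,\qquad \mu=-m(1+\lambda)-2\lambda.
\end{equation}
Thus $\nu=2$ and $\mu=(1-\lambda)(3-\lambda)/4$ in the first case, while $\nu=(5+\lambda)/3$ and $\mu=4(1-\lambda)/(5+\lambda)$ in the second. In both cases $1+\lambda<\nu\le2$ and $0<\mu<1-\lambda$.

\subsection{Functional spaces}

From now on $\Omega$ is a bounded connected Lipschitz polygon, possibly with holes. The set $\mathcal V$ of its re-entrant vertices is assumed to be non-empty. We use the following notation.
\begin{itemize}
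\item[$-$] $\Omega^*=\overline\Omega\setminus\mathcal V$ and $r(x)=\operatorname{dist}(x,\mathcal V)$. Near a vertex, the symbols $\omega,\theta,\lambda,\nu,\dots$ refer to that vertex.
\item[$-$] $\rho_1\in(0,1)$ is such that the discs of radius $4\rho_1$ centred at the vertices are disjoint and meet $\Omega$ in sectors. The number $c_0\in(0,\frac12]$ is such that $\{y\in\overline\Omega:|y-x|\le c_0r(x)\}$ is convex for all $x\in\Omega^*$.
\item[$-$] $\chi:\R^+\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $O\in\mathcal V$, the field $\bU_O$ equals $\nabla^\perp(\chi(r/\rho_1)r^{1+\lambda}\Phi)$ near $O$ and $0$ elsewhere.
\item[$-$] The weight $\gamma=r^{(\lambda-1)\chi(r/\rho_1)}$ equals $r^{\lambda-1}$ near $\mathcal V$ and $1$ away from $\mathcal V$.
\end{itemize}
We fix $\delta>0$ such that $3\delta\le1-\lambda-\mu$ and $\lambda+\delta<\lambda'$ at each re-entrant vertex, and $1+\delta<\lambda'$ at each convex vertex. For $0<\sigma\le\delta$ and $\bT$ continuous on $\Omega^*$ we set
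\[
[\bT]_\sigma(x)=\sup_{0<|y-x|\le c_0r(x)}\frac{r(x)^\sigma|\bT(x)-\bT(y)|}{|x-y|^\sigma},\qquad
\|\bT\|_0=\sup_{\Omega^*}\frac{|\bT|}{\gamma r^\delta},\qquad
\|\bT\|_\sigma=\sup_{\Omega^*}\frac{|\bT|+[\bT]_\sigma}{\gamma r^\delta}.
\]
We consider divergence-free velocities in $H^1_0(\Omega)$ of the form
\begin{equation}\label{decomp}
\bu=\sum_{O\in\mathcal V}k_O\,\bU_O+\bw,\qquad\|\nabla\bw\|_0<\infty.
\end{equation}
Such a decomposition is unique, because $\|\nabla\bU_O\|_0=\infty$.

A \emph{solution} of~\eqref{system} consists of $\bu\in H^1_0(\Omega)\cap C^1(\Omega^*)$, $p\in L^2(\Omega)$ and a positive definite $\bA\in L^2(\Omega)\cap C(\Omega^*)$. The first line of~\eqref{system} is required in the sense of distributions. The second is required pointwise, $\bu\cdot\nabla\bA$ being the derivative along the trajectories of $\bu$; it then also holds in the sense of distributions.

\subsection{Assumptions}

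\begin{enumerate}
\item[(H1)] $\mathcal F$ is given by~\eqref{laws}, with $0<\alpha<1$ or $0<\kappa<1/2$.
\item[(H2)] $\bbf\in L^\infty(\Omega)$, and the Newtonian flow $\bu_N\in H^1_0(\Omega)$, defined by $-\Delta\bu_N+\nabla p_N=\bbf$ and $\div\bu_N=0$, has non-zero coefficients $k_O^N$ in~\eqref{decomp} for all $O\in\mathcal V$.
\end{enumerate}

\paragraph{Notes on the assumptions}
\begin{itemize}
\item[$\checkmark$] The values $\alpha=0$ and $\kappa=0$, excluded by (H1), give the Oldroyd-B model.
\item[$\checkmark$] By means of the Newtonian potential, every $\bbf\in L^\infty(\Omega)$ is the divergence of a field of class $C^\delta(\overline\Omega)$. Lemma~\ref{lem:stokes} below then shows that $\bu_N$ has the form~\eqref{decomp} and that $k_O^N$ is a continuous linear form of $\bbf$. This form is not zero, since $\bU_O$ is itself the Newtonian flow of a bounded force. Hence (H2) holds on a dense open subset of $L^\infty(\Omega)$. It says that the Newtonian flow turns around each corner without separating there.
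\end{itemize}

\section{Main results}\label{sec:main}

Near a re-entrant vertex, $\psi$ denotes the stream function: $\bu=\nabla^\perp\psi$, and $\psi=0$ on the walls.

\begin{theorem}\label{th:global}
Assume (H1) and (H2), and let $\We>0$ be arbitrary. There exists $\varepsilon_0>0$ such that, for $\Rey\le\varepsilon_0$ and $\varepsilon\le\varepsilon_0$, System~\eqref{system} has a solution for which $\nabla\bu$ and $\bA$ are locally H\"older continuous on $\Omega^*$. Near each re-entrant vertex this solution has the following properties.
\begin{enumerate}
\item[(i)] There is $k\ne0$ such that $|\nabla(\bu-k\bU)|\lesssim r^{\lambda-1+\delta}$.
\item[(ii)] The direction $\bt=\bu/|\bu|$ extends continuously to the walls and, uniformly up to the walls,
\[
\bA\;\approx\;r^{\lambda-1}\big(r+|\psi|^{1/\nu}\big)^{(1-\beta)(1-\lambda)}\,\bt\otimes\bt
\;+\;r^{1-\lambda}\big(r+|\psi|^{1/\nu}\big)^{(1-3\beta)(1-\lambda)}\,\bt^\perp\otimes\bt^\perp .
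\]
\item[(iii)] There is a constant $c_*>0$ such that
\[
\bA=|\psi|^m\big(c_*\,\bu\otimes\bu+o(|\bu|^2)\big)\qquad\text{as }r\to0\text{ and }r^\nu/|\psi|\to0.
\]
\end{enumerate}
\end{theorem}

No smallness is needed if the equations are only solved near the corner, which is the setting of~\cite{Renardy97,EvansPTT,EvansG}.

\begin{theorem}\label{th:local}
Assume (H1). Let $\omega\in(\pi,2\pi)$, $k\neq0$, $\Rey\ge0$, $\We>0$ and $\varepsilon\ge0$ be arbitrary. There exist $\rho>0$ and a solution of the equations~\eqref{system} in $\Sigma_\rho$, with $\bbf=0$ and $\bu=0$ on the walls, which has the regularity stated in Theorem~\ref{th:global} and satisfies (i)--(iii) with this value of $k$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[]
\item[$\checkmark$] By (i) and (iii), $r^\mu\bA$ has a non-zero limit along each ray $|\theta|<\omega/2$. By (ii), $|\bA|\approx r^{-\beta(1-\lambda)}$ where $|\psi|\lesssim r^\nu$, that is, within a distance of order $r^{(\nu+1-\lambda)/2}$ from the walls. These are the entries of the table in the introduction. For $\omega=3\pi/2$ one has $\lambda\simeq0.5445$, and $\mu\simeq0.2796$ (Giesekus) or $\mu\simeq0.3286$ (PTT).
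\item[$\checkmark$] We do not prove uniqueness for the coupled problem. However, the proof shows that every solution in $\Omega$ which satisfies (i) at all re-entrant vertices also satisfies (ii) and (iii). The number $\varepsilon_0$ depends on $\Omega$, $\bbf$, $\We$ and the model.
\end{itemize}
\end{remark}

\paragraph{Sketch of the proof}
Given a velocity with a Newtonian singularity, we solve the constitutive law along its trajectories and insert the stress in the Stokes system. The inequality $\mu<1-\lambda$ makes the stress small compared with the velocity gradient. This is not enough to close the argument, because the Stokes estimates also need a H\"older bound, and the flow distorts distances by negative powers of $r$.

We cut each trajectory into steps which last one local relaxation time. In a suitable frame, each step is a contraction for the distance $d$, uniformly up to the walls and the vertex. This controls the \emph{relative} variation of $\bA$ between two trajectories. The distortion then enters the estimate only through its power $\sigma$, and for small $\sigma$ it is absorbed by the gap between $\mu$ and $1-\lambda$.

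Several ingredients have earlier sources. The frame is the natural stress basis of Renardy~\cite{Renardy94}, renormalised by the stream function so that it does not degenerate on the walls. The contraction of positive linear maps is due to Birkhoff~\cite{Birkhoff}. The bounds and the contraction for Riccati equations come from filtering theory~\cite{KB,Bougerol}. We prove the versions that we use. Combining a stress bound given by the constitutive law with an estimate of relative variations is also the method of Chupin~\cite{Chupin14} for integral models.

\section{Estimates for the velocity and its trajectories}\label{sec:velocity}

\subsection{The Stokes problem}

For $\bT\in L^2(\Omega)$, let $\mathcal S\bT\in H^1_0(\Omega)$ be the solution of~\eqref{stokes}.

\begin{lemma}\label{lem:stokes}
Let $0<\sigma\le\delta$ and $\|\bT\|_\sigma<\infty$. Then $\mathcal S\bT$ has the form~\eqref{decomp}, and
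\[
\sum_O|k_O|+\|\nabla\bw\|_\sigma\le C_\sigma\|\bT\|_\sigma .
\]
\end{lemma}

\proof
Let $\|\bT\|_\sigma=1$ and $\bv=\mathcal S\bT$. Away from the vertices, the result follows from the energy estimate and (S1). Place the origin at a vertex. If it is re-entrant, put $\tau=\lambda+\delta$. If it is convex, put $\tau=1+\sigma$ and subtract the constant $\bT(0)$ from $\bT$, which does not change $\bv$. In both cases $\tau<\lambda'$ and $|\bT|\lesssim|x|^{\tau-1}$ near the origin.

Let $t_i=2^{-i}\rho_1$. Write $\bv=\sum_{i\ge0}\bv_i$, where $\bv_0$ is generated by the restriction of $\bT$ to $\{|x|>t_0\}$ and $\bv_i$ by its restriction to $\{t_i<|x|<t_{i-1}\}$. Then $\|\nabla\bv_i\|_{L^2(\Omega)}\lesssim t_i^\tau$. By (S2), rescaled to $\Sigma_{t_i}$, there are numbers $k_i$, with $|k_i|\lesssim t_i^{\delta}$ in the re-entrant case and $k_i=0$ in the convex case, such that
\[
\|\nabla(\bv_i-k_i\bU)\|_{L^2(\Sigma_\rho)}\lesssim
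\begin{cases}
(\rho/t_i)^{\lambda'}\,t_i^\tau&\text{if }\rho\le t_i,\\
t_i^\tau+|k_i|\rho^\lambda&\text{if }t_i<\rho\le\rho_1 .
\end{cases}
\]
With $k=\sum k_i$, summation gives $\|\nabla(\bv-k\bU)\|_{L^2(\Sigma_\rho)}\lesssim\rho^\tau$. The field $\bv-k\bU$ solves~\eqref{stokes} in $\Sigma_{\rho_1}$. We apply (S1) to it on discs and half-discs whose radius is a small multiple of $|x|$. On these sets its gradient is $O(|x|^{\tau-1})$, with a H\"older seminorm $O(|x|^{\tau-1-\sigma})$. This is the required bound at a re-entrant vertex. At a convex vertex it shows that $\nabla\bv$ is of class $C^\sigma$ up to the vertex.
\cqfd

\subsection{A frame attached to the streamlines}

\begin{definition}
Let $L\ge1$. A divergence-free field $\bu\in H^1_0(\Omega)$ of the form~\eqref{decomp} is \emph{admissible} if $\nabla\bw$ is continuous on $\Omega^*$, $\|\nabla\bw\|_0\le L$, and $L^{-1}\le|k_O|\le L$ for all $O\in\mathcal V$.
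\end{definition}

Until the end of Section~\ref{sec:stress}, $\bu$ is admissible. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $\Omega$, on the model and on $L$. When we also assume
\begin{equation}\label{holderw}
\|\nabla\bw\|_\sigma\le L',
\end{equation}
we write $C'$ for constants that may depend on $\sigma$ and $L'$ as well. The flow of $\bu$ is denoted by $X_s$, and a prime denotes the derivative in $s$ along a trajectory. Boundary points are at rest. Near a re-entrant vertex we put
\[
\bb=\frac{\bu}{2\sqrt{|\psi|}},\qquad g=|\bb|^2,\qquad n=\frac{\bb\cdot(\nabla\bu+\nabla\bu^T)\bb^\perp}{g^2}.
\]

\begin{lemma}\label{lem:b}
There are $\rho_0\in(0,\rho_1/4)$ and, at each re-entrant vertex, $\theta_0\in(0,\omega/2)$ such that the following holds for $r\le4\rho_0$.
\begin{enumerate}
\item[(a)] $|\psi|\approx r^{1+\lambda}(\omega/2-|\theta|)^2$. The field $\bb$ is continuous up to the walls, $g\approx\gamma$ and $\bb'=(\nabla\bu)\bb$.
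\item[(b)] Up to errors $O(r^\delta)$, the quantities $g/\gamma$, $n$ and $\bb/|\bb|$ are continuous functions of $\theta$. On both walls these functions are equal to $g_0=|k|\Phi''(\omega/2)/2$, to $-2\sgn k$ and to a radial unit vector, respectively. Moreover $|n|\ge1$ for $|\theta|\ge\theta_0$.
\item[(c)] Call \emph{passage} a time interval during which a trajectory stays in $\{r\le\rho_0\}$. During a passage with $\psi\ne0$, the trajectory visits in this order, at most once each, a wall region $\{|\theta|>\theta_0\}$ in which $r$ decreases, the central region $\{|\theta|\le\theta_0\}$, and the other wall region, in which $r$ increases. For every $\rho>0$,
\begin{equation}\label{time}
\text{the time spent in }\{r\le\rho\}\text{ during the passage is }\lesssim\rho^a/\sqrt{|\psi|}.
\end{equation}
\end{enumerate}
\end{lemma}

\proof
Near a wall, take positively oriented Cartesian coordinates in which the fluid lies in $\{y_2>0\}$. Since $\psi$ and $\nabla\psi$ vanish on the wall,
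\begin{equation}\label{taylor}
\frac{\psi}{y_2^2}=\int_0^1(1-t)\,\partial_2^2\psi(y_1,ty_2)\dd t,\qquad
\frac{\nabla\psi}{y_2}=\int_0^1\partial_2\nabla\psi(y_1,ty_2)\dd t.
\end{equation}
The contributions of $kr^{1+\lambda}\Phi$ to these two quotients are homogeneous of degree $\lambda-1$. By~\eqref{Phi} they do not vanish, even on the wall. The contributions of $\bw$ are continuous and $O(\gamma r^\delta)$. Away from the walls the same is true of $\psi/r^2$ and $\nabla\psi/r$. This gives the size of $\psi$ for small $r$, and
\[
\bb=\bb_0+O(\sqrt\gamma\,r^\delta),
\]
where $\bb_0$ is the field associated with $k\bU$. The field $\bb_0$ is homogeneous of degree $(\lambda-1)/2=1-a$ and does not vanish.

In the fluid, $\bb'=(\nabla\bu)\bb$ follows from $\bu'=(\nabla\bu)\bu$ and $\psi'=0$. On a wall both sides are zero, since $\bb$ is tangent to the wall. Formula~\eqref{taylor} also gives $g=|\partial_2^2\psi|/2$ and $n=-\partial_2^2\psi/g$ on a wall. This proves (a) and (b), if $\theta_0$ is chosen close to $\omega/2$ and then $\rho_0$ is chosen small.

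In the fluid, the angular component of $\bb_0$ has the sign of $k$. If $k>0$, then $\bb_0$ points towards the vertex on the wall $\theta=-\omega/2$ and away from it on the other wall; the roles are exchanged if $k<0$. With the same order of choices, we therefore have $r|\theta'|\approx|\bu|$ in the central region and $|r'|\approx|\bu|$ in the wall regions, each with a fixed sign. Since $|\bu|\approx\sqrt{|\psi|}\,r^{1-a}$, (c) follows by integration.
\cqfd

The extension of $\bu$ by zero is divergence-free, so each $\psi$ extends to $\R^2$ and is constant along whole trajectories. By (a), every trajectory starting in $\Omega^*$ stays at a positive distance from $\mathcal V$. In particular it is defined for all $s\in\R$.

Write $\bb=\sqrt g\,(\cos\varphi,\sin\varphi)$ with $\varphi$ continuous and bounded, and let $\chi_0=\chi(r/\rho_0)$. We define on $\Omega^*$
\[
\bP=\operatorname{Rot}(\chi_0\varphi)\,\diag\big(g^{\chi_0/2},g^{-\chi_0/2}\big),\qquad
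\bN=\bP^{-1}\big((\nabla\bu)\bP-\bP'\big),
\]
where $\operatorname{Rot}$ denotes a rotation matrix and $\bP=\bI$ for $r\ge2\rho_0$. From now on $g$ and $\varphi$ stand for $g^{\chi_0}$ and $\chi_0\varphi$. Thus $\bP^T\bP=\diag(g,1/g)$ and $g\approx\gamma$ on all of $\Omega^*$.

For $r\le\rho_0$ the columns of $\bP$ are $\bb$ and $\bb^\perp/g$. The first column of $\bN$ then vanishes by Lemma~\ref{lem:b}(a), and $\tr\bN=0$ because $\det\bP=1$. Computing the remaining entry, we find
\begin{equation}\label{N}
\bN=\begin{pmatrix}0&n\\0&0\end{pmatrix}\qquad\text{for }r\le\rho_0.
\end{equation}
For $r\ge\rho_0$, the relation $\bb'=(\nabla\bu)\bb$ expresses $\bN$ without second derivatives of $\bu$. Hence $\bN$ is continuous and $|\bN|\lesssim1$ on $\Omega^*$. Under~\eqref{holderw}, the quotients~\eqref{taylor} inherit the H\"older bound of $\nabla\bu$, and therefore
\begin{equation}\label{holderN}
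[\bN]_\sigma+[\ln g]_\sigma+[\varphi]_\sigma\le C'\qquad\text{on }\Omega^*.
\end{equation}

\subsection{Relaxation steps}

We introduce
\[
\ell=|\psi|^{1/\nu},\qquad R=(r^a+\ell^a)^{\chi_0/a},\qquad \Gamma=R^{\lambda-1},\qquad h=\Gamma^{-\beta},
\]
with $R=\Gamma=h=1$ for $r\ge2\rho_0$. The length $\ell$ is the distance from the vertex at which a streamline leaves the wall layer, and $h$ plays the role of a local relaxation time. Since $|\psi|\lesssim r^{1+\lambda}$, we have $R\lesssim r^{(1+\lambda)/\nu}$ near $\mathcal V$. Consequently
\begin{equation}\label{rR}
r\lesssim R\lesssim r^{3/4},\qquad 1\lesssim h^{-1}\lesssim\Gamma\lesssim\gamma\qquad\text{on }\Omega^*.
\end{equation}
We also put
\[
\bS=\diag\big((\Gamma h)^{-1/2},(\Gamma h^3)^{-1/2}\big),\qquad \bE=\bP\bS,\qquad W=\frac{\gamma^2}{\Gamma^2h}.
\]
Property (ii) of Theorem~\ref{th:global} is precisely the statement $\bA\approx\bE\bE^T$ near $\mathcal V$. The columns of $\bE$ are orthogonal, and the length of the second divided by that of the first is $1/(gh)\lesssim1$. Hence
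\begin{equation}\label{sizeE}
|\bE|^2\approx\frac\gamma{\Gamma h}\lesssim\gamma r^{3\delta},\qquad
(\det\bE)^2=\begin{cases}1&\text{(Giesekus)},\\1/h&\text{(PTT)}.\end{cases}
\end{equation}
For the upper bound we used $(\Gamma h)^{-1}=R^{(1-\beta)(1-\lambda)}\lesssim r^{1-\lambda-\mu}$ near $\mathcal V$. It follows that $\bG=\bE^T\bE$ satisfies
\begin{equation}\label{GW}
1+|\bG|+|\bG^{-1}|\lesssim W\quad\text{for both models},\qquad|\bG|\,|\bG^{-1}|\lesssim W\quad\text{for PTT}.
\end{equation}

Given $x\in\Omega^*$, define $0=s_0>s_1>\cdots$ by $\int_{s_{j+1}}^{s_j}h(X_s(x))^{-1}\dd s=1$. The intervals $I_j=[s_{j+1},s_j]$ are the \emph{steps} of $x$. They cover $(-\infty,0]$, and $|s_j|\lesssim j$.

\begin{lemma}\label{lem:steps}
On each step, $R$, $\Gamma$ and $h$ vary at most by a bounded factor, $|I_j|\approx h$, and
\begin{equation}\label{intW}
\int_{I_j}W(X_s(x))\dd s\lesssim1 .
\end{equation}
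Moreover, for $s\in I_j$,
\begin{equation}\label{tempered}
h(X_s(x))\lesssim(1+j)^Ch(x),\qquad r(X_s(x))\gtrsim(1+j)^{-C}r(x)^{4/3}.
\end{equation}
\end{lemma}

\proof
Let $t$ be the time defined by $\mathrm dt=\mathrm ds/h$. During a passage, $|(R^a)'|=|(r^a)'|\lesssim\sqrt{|\psi|}$ and $h=R^{a-\nu/2}$. Therefore
\[
\Big|\frac{\mathrm d}{\mathrm dt}R^{\nu/2}\Big|\lesssim\sqrt{|\psi|}\le R^{\nu/2}.
\]
Since $\psi$ is constant, $R^{\nu/2}(t_1)\le(1+C|t_1-t_2|)R^{\nu/2}(t_2)$ for any two times $t_1,t_2$ of the same passage. If $t_1$ and $t_2$ do not belong to the same passage, the trajectory meets $\{r\ge\rho_0\}$ between them, and $R\approx1$ there. In that case $(1+|t_1-t_2|)^{-C}\lesssim R\lesssim1$ at both times. Together with~\eqref{rR}, this proves all the assertions except~\eqref{intW}.

If the step is not contained in a passage, then $W\approx1$ and $|I_j|\approx1$. Suppose that it is contained in a passage. The part where $r\ge\ell$ contributes $O(1)$ to~\eqref{intW}, because $\gamma\approx\Gamma$ there. If the step meets $\{r<\ell\}$, then $R\approx\ell$ and $h\approx\ell^a/\sqrt{|\psi|}$ on the step. By~\eqref{time}, the set $\{2^{-i-1}\ell<r\le2^{-i}\ell\}$ contributes at most
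\[
C\,2^{2(1-\lambda)i}\,2^{-ai}=C\,2^{(1-3\lambda)i/2}.
\]
This is summable over $i\ge0$, since $\lambda>1/2$.
\cqfd

The next lemma expresses that a definite amount of shear takes place during every step near a vertex.

\begin{lemma}\label{lem:Q}
Let $I$ be a step, and let $\bar h$ be the value of $h$ at its right end. Let $\bQ$ solve $\bQ'=(\nabla\bu)\bQ$ on $I$, with $\bQ=\bE$ at the right end, and put $\bG=\bQ^T\bQ$. Then $|\bE^{-1}\bQ|+|\bQ^{-1}\bE|\lesssim1$ on $I$, the matrix $\bG$ satisfies~\eqref{GW}, and for all $\xi,\zeta\in\R^2$
\begin{equation}\label{obs}
\int_I\xi\cdot\bG\xi\dd s\gtrsim|\xi|^2,\qquad
\bar h\int_I(\xi\cdot\bG\xi)(\zeta\cdot\bG\zeta)\dd s\gtrsim|\xi|^2|\zeta|^2.
\end{equation}
The determinant of $\bG$ is constant, equal to $1$ (Giesekus) or to $1/\bar h$ (PTT).
\end{lemma}

\proof
The last assertion follows from $\div\bu=0$ and~\eqref{sizeE}. Let $\bar\bS$ and $\bar R$ be the values of $\bS$ and $R$ at the right end, and write $\bQ=\bP\bar\bS\bF$. Then $\bF'=\bar\bS^{-1}\bN\bar\bS\bF$, and $\bF=\bI$ at the right end. Let $\rho_2$ be a small constant, fixed below. If $\bar R\ge\rho_2$, then $|I|\approx1$ and the matrices $\bP$, $\bS$, $\bF$ and their inverses are bounded, so the lemma holds.

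If $\bar R<\rho_2$, the step lies in a passage. By~\eqref{N},
\[
\bF=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad z'=n/\bar h,\qquad|z|\lesssim1 .
\]
With Lemma~\ref{lem:steps}, this bounds $\bE^{-1}\bQ=\bS^{-1}\bar\bS\bF$ and its inverse, and so~\eqref{GW} holds for $\bG$. Keeping only the component of $\bQ\xi$ along $\bb$, we get
\[
\xi\cdot\bG\xi\gtrsim\frac g{\Gamma h}(\xi_1+z\xi_2)^2\gtrsim\frac1{\bar h}(\xi_1+z\xi_2)^2 .
\]
In the central region $r\approx|\psi|^{1/(1+\lambda)}$. By~\eqref{time}, and because $|\psi|\le\bar R^\nu\le\bar R^{1+\lambda}$, the time spent there is at most
\[
C|\psi|^{(1-\lambda)/(1+\lambda)}\le C\bar R^{1-\lambda}=C\bar h\,\bar R^{(1-\beta)(1-\lambda)}.
\]
This is less than $|I|/3$ if $\rho_2$ is small. By Lemma~\ref{lem:b}(b) and (c), $I$ then contains an interval of length $|I|/3$ on which $1\le|n|\lesssim1$. On this interval we use $z$ as the variable of integration. It ranges over an interval of length at least $c$ contained in $[-C,C]$. By compactness, the integrals of $(\xi_1+z\xi_2)^2$ and of $(\xi_1+z\xi_2)^2(\zeta_1+z\zeta_2)^2$ over such intervals have a positive lower bound for unit vectors $\xi,\zeta$. This proves~\eqref{obs}.
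\cqfd

\section{Control of the conformation tensor}\label{sec:stress}

Along a trajectory, the constitutive law is the ordinary differential equation
\begin{equation}\label{ode}
\bA'=(\nabla\bu)\bA+\bA(\nabla\bu)^T-\mathcal F(\bA).
\end{equation}
On a step $I=[s_-,s_+]$, with $\bQ$ and $\bG$ as in Lemma~\ref{lem:Q}, the matrix $\bZ=\bQ^{-1}\bA\bQ^{-T}$ satisfies
\begin{equation}\label{odeZ}
\bZ'=-\mathcal F_{\bG}(\bZ).
\end{equation}
We denote by $\mathcal M$ the map $\bZ(s_-)\mapsto\bZ(s_+)$.

\subsection{Contraction over one step}

\begin{lemma}[Giesekus]\label{lem:G}
A solution of~\eqref{odeZ} with positive definite initial value exists on $I$, remains positive definite, and satisfies $|\bZ|\lesssim1+|\bZ(s_-)|$. Moreover there is $q<1$ such that, for all positive definite $\bZ_1,\bZ_2$,
\[
\mathcal M\bZ_1\approx\bI,\qquad d(\mathcal M\bZ_1,\mathcal M\bZ_2)\le q\,d(\bZ_1,\bZ_2).
\]
\end{lemma}

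\proof
The inverse $\bZ^{-1}$ solves the same equation with $(1-\alpha,\bG^{-1})$ in place of $(\alpha,\bG)$. Since $\det\bG=1$, the matrix $\bG^{-1}$ is conjugate to $\bG$ by the rotation of angle $\pi/2$. By~\eqref{GW}, \eqref{intW} and~\eqref{obs}, we thus have $\int_I\bG\approx\bI$ and $\int_I\bG^{-1}\approx\bI$. The inequality $\bZ'\le\bZ+\bG^{-1}$ and its analogue for $\bZ^{-1}$ give the first assertion.

Given $\xi\in\R^2$, put $\zeta=(\int_I\bG)^{-1}\xi$ and $\bv(s)=\int_{s_-}^s\bG\zeta$. Then $\bv(s_-)=0$, $\bv(s_+)=\xi$ and $|\bv|+|\zeta|\lesssim|\xi|$. Completing a square, we obtain
\[
\begin{aligned}
(\bv\cdot\bZ\bv)'&=2\zeta\cdot\bG\bZ\bv-\alpha\,\bZ\bv\cdot\bG\bZ\bv-(1-2\alpha)\bv\cdot\bZ\bv+(1-\alpha)\bv\cdot\bG^{-1}\bv\\
&\le\alpha^{-1}\zeta\cdot\bG\zeta+\bv\cdot\bG^{-1}\bv+\bv\cdot\bZ\bv .
\end{aligned}
\]
Gronwall's lemma gives $\bZ(s_+)\lesssim\bI$, whatever the initial value. The same argument for $\bZ^{-1}$ gives $\bZ(s_+)\gtrsim\bI$.

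Next we show that $\mathcal M$ is concave. Let $\bZ_2(s)$ and $\bZ_3(s)$ be two solutions, let $0<t<1$ and $\bY=t\bZ_2+(1-t)\bZ_3$, and let $\bZ$ be the solution equal to $\bY$ at $s_-$. The difference $\bD=\bZ-\bY$ satisfies
\[
\bD'=\bH\bD+\bD\bH^T+\alpha t(1-t)(\bZ_2-\bZ_3)\bG(\bZ_2-\bZ_3),\qquad
\bH=-\tfrac\alpha2(\bZ+\bY)\bG-\tfrac{1-2\alpha}2\bI .
\]
By Duhamel's formula, $\bD\ge0$.

Finally, suppose that $\bZ_1-t\bZ_2$ is positive definite, with $0<t<1$, and write $\bZ_1=t\bZ_2+(1-t)\bZ_3$. The two-sided bound gives $\mathcal M\bZ_3\ge c\,\mathcal M\bZ_2$ with $c\in(0,1)$. By concavity,
\[
\mathcal M\bZ_1\ge\big(t+c(1-t)\big)\mathcal M\bZ_2\ge t^{1-c}\,\mathcal M\bZ_2 .
\]
The same holds with $\bZ_1$ and $\bZ_2$ exchanged. This proves the contraction, with $q=1-c$.
\cqfd

\begin{lemma}[PTT]\label{lem:P}
The first assertion of Lemma~\ref{lem:G} also holds for the PTT model, and $\mathcal M\bZ\lesssim\bI$ for every positive definite $\bZ$. Moreover:
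\begin{enumerate}
\item[(a)] For each $\Lambda\ge1$ there is $q<1$ such that $d(\mathcal M\bZ_1,\mathcal M\bZ_2)\le q\,d(\bZ_1,\bZ_2)$ whenever $\Lambda^{-1}\bI\le\bZ_i\le\Lambda\bI$.
\item[(b)] If $\det\bA(s_-)\ge1$, then $\det\bA\ge1$ on $I$, and either $\bZ(s_+)\ge c\bI$ or $\det\bA(s_+)\ge(1+c)\det\bA(s_-)$.
\end{enumerate}
\end{lemma}

\proof
The solution with initial value $\bZ_-$ is $\bY/y$, where $(\bY,y)$ starts from $(\bZ_-,1)$ and solves the \emph{linear} system
\[
y'=(1-2\kappa)y+\kappa\tr(\bG\bY),\qquad\bY'=y'\,\bG^{-1}.
\]
Let $\mathcal L$ be the solution operator of this system from $s_-$ to $s_+$. By~\eqref{GW} and~\eqref{intW}, the solution operators on $I$ are bounded by a constant. We order pairs componentwise. Since $\kappa<1/2$, the right-hand side maps the cone $\{\bY\ge0,\ y\ge0\}$ into itself. Solutions starting in this cone are therefore non-decreasing, and they satisfy $y'\ge\kappa\tr(\bG\bY(s_-))$. We diagonalise $\bY(s_-)$, note that $\zeta\cdot\bG^{-1}\zeta=\bar h\,\zeta^\perp\cdot\bG\zeta^\perp$, and apply~\eqref{obs}. This gives
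\begin{equation}\label{positive}
\mathcal L(\bY,y)\ge(\bY,y)+c\,(\tr\bY)\,(\bI,1)\qquad\text{for }\bY\ge0,\ y\ge0.
\end{equation}
The first assertion follows, and so does the bound $|\mathcal M\bZ|\lesssim(1+\tr\bZ)/(1+c\tr\bZ)\lesssim1$.

(a) Let $t_1\le1\le t_2$ realise $d=d(\bZ_1,\bZ_2)$. Put $\tau_1=\tr(\bZ_1-t_1\bZ_2)$ and $\tau_2=\tr(t_2\bZ_2-\bZ_1)$, so that $\tau_1+\tau_2\ge(t_2-t_1)/\Lambda$. We apply~\eqref{positive} to $(\bZ_1,1)-t_1(\bZ_2,1)$ and to $t_2(\bZ_2,1)-(\bZ_1,1)$. Since $\mathcal L(\bZ_2,1)\le C\Lambda(\bI,1)$, we get
\[
(t_1+c\tau_1/\Lambda)\,\mathcal L(\bZ_2,1)\le\mathcal L(\bZ_1,1)\le(t_2-c\tau_2/\Lambda)\,\mathcal L(\bZ_2,1).
\]
Dividing each pair by its scalar component does not change the ratio of the two coefficients. Thus $d^+=d(\mathcal M\bZ_1,\mathcal M\bZ_2)$ satisfies $\mathrm e^{d^+}-1\le(1-c\Lambda^{-2})(\mathrm e^d-1)$. As $\mathrm e^d\le\Lambda^4$, this implies $d^+\le(1-c\Lambda^{-6})d$.

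(b) From~\eqref{ode} and $\tr\bA\ge2\sqrt{\det\bA}$ we obtain
\begin{equation}\label{det}
\big(\sqrt{\det\bA}\big)'\ge(1-2\kappa+\kappa\tr\bA)\big(1-\sqrt{\det\bA}\big).
\end{equation}
So $\det\bA\ge1$ is preserved. Then $\tr(\bG\bY)/y=\tr\bA\ge2$, which gives $y'\le\frac12\tr(\bG\bY)$. Let $\tau=\tr\bZ_-$. Gronwall's lemma yields $\tr\bY\lesssim\tau$ on $I$, and hence $y(s_+)\le1+C\tau$. By~\eqref{positive},
\[
\bZ(s_+)\ge\frac{\bZ_-+c\tau\bI}{1+C\tau}.
\]
If $C\tau\le c/2$, the right-hand side is at least $\frac{1+c}{1+c/2}\bZ_-$. This is the second alternative, since $\det\bQ$ is constant. Otherwise the right-hand side is at least a constant multiple of $\bI$.
\cqfd

\subsection{Size and stability of the stress}

\begin{proposition}\label{prop:size}
For every $x\in\Omega^*$, Equation~\eqref{ode} has a positive definite solution on $(-\infty,0]$ along the trajectory of $x$. Every such solution satisfies $\bA\approx\bE\bE^T$.
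\end{proposition}

\proof
Consider the solutions equal to $\bI$ at time $s_j$. Every time is the right end of a step of the corresponding point. So, on a given compact interval and for large $j$, Lemmas~\ref{lem:G} and~\ref{lem:P} bound these solutions from above, uniformly in $j$. They are bounded from below by Lemma~\ref{lem:G}, or by the inequality $\det\bA\ge1$ for PTT. Ascoli's theorem gives a solution on $(-\infty,0]$.

Let now $\bA$ be any positive definite solution on $(-\infty,0]$. It suffices to prove the bounds at $s=0$, where $\bQ=\bE$. The two lemmas give all of them except the lower bound for PTT. For that model, integrating~\eqref{det} from the remote past shows that $\det\bA\ge1$. The second alternative of Lemma~\ref{lem:P}(b) therefore cannot hold on all the steps. If $I_j$ is the first step on which it fails, then by~\eqref{sizeE} and~\eqref{tempered}
\[
\det\bA(0)\ge(1+c)^j\det\bA(s_j)\gtrsim\frac{(1+c)^j}{h(X_{s_j}(x))}\gtrsim\frac1{h(x)}=(\det\bE(x))^2 .
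\]
Thus $\det\bZ(0)\gtrsim1$. Together with $\bZ(0)\lesssim\bI$, this gives $\bZ(0)\gtrsim\bI$.
\cqfd

\begin{proposition}\label{prop:stab}
Let $\bA$ be as in Proposition~\ref{prop:size}. Let $\tilde\bA$ be a symmetric $C^1$ function on $[s_J,0]$ such that $\Lambda^{-1}\bE\bE^T\le\tilde\bA\le\Lambda\bE\bE^T$ along the trajectory of $x$, and put
\[
\mathcal E_j=\int_{I_j}\Big|\bE^{-1}\Big(\tilde\bA'-(\nabla\bu)\tilde\bA-\tilde\bA(\nabla\bu)^T+\mathcal F(\tilde\bA)\Big)\bE^{-T}\Big|\dd s .
\]
Then, with $C$ and $q<1$ depending also on $\Lambda$,
\[
d\big(\bA(0),\tilde\bA(0)\big)\le C\Big(q^J+\sum_{j<J}q^j\mathcal E_j\Big).
\]
\end{proposition}

\proof
The numbers $d_j=d(\bA(s_j),\tilde\bA(s_j))$ are bounded. On $I_j$ we have $\tilde\bZ=\bQ^{-1}\tilde\bA\bQ^{-T}\approx\bI$. Let $\bZ$ be the exact solution of~\eqref{odeZ} equal to $\tilde\bZ$ at $s_{j+1}$. It is bounded on $I_j$. By~\eqref{FG} and~\eqref{GW}, the map $\mathcal F_{\bG}$ has Lipschitz constant at most $CW$ on bounded sets. Gronwall's lemma and~\eqref{intW} give $|\bZ(s_j)-\tilde\bZ(s_j)|\le C\mathcal E_j$.

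If $\mathcal E_j$ is below a small constant, it follows that $d(\bZ(s_j),\tilde\bZ(s_j))\le C\mathcal E_j$, and the contraction property gives
\[
d_j\le q\,d_{j+1}+C\mathcal E_j .
\]
For larger $\mathcal E_j$ this inequality holds because $d_j$ is bounded. It remains to iterate.
\cqfd

Taking $\mathcal E_j=0$ and $J\to\infty$ shows that the solution of Proposition~\ref{prop:size} is unique. We denote its value at $s=0$ by $\bA[\bu](x)$. By uniqueness, $s\mapsto\bA[\bu](X_s(x))$ solves~\eqref{ode}. Thus $\bA[\bu]$ is the only positive definite field that satisfies the constitutive law, and
\begin{equation}\label{sizeA}
\bA[\bu]\approx\bE\bE^T,\qquad|\bA[\bu]|\lesssim\gamma r^{3\delta}.
\end{equation}
In the rest of this section $\bA=\bA[\bu]$ and $\bB=\bP^{-1}\bA\bP^{-T}$. We have $\bB\approx\bS^2$ and
\begin{equation}\label{odeB}
\bB'=\bN\bB+\bB\bN^T-\mathcal F_{\diag(g,1/g)}(\bB).
\end{equation}

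\subsection{H\"older estimate}

\begin{proposition}\label{prop:holder}
There is $\sigma\in(0,\delta/4]$, depending only on $\Omega$, on the model and on $L$, such that~\eqref{holderw} implies
\[
|\bA|+[\bA]_\sigma\le C'\gamma r^{2\delta}\qquad\text{on }\Omega^*.
\]
\end{proposition}

\proof
Let $0<|x-y|\le c_0r(x)$. With a large constant $C_1$, put
\[
\eta_j=C_1\mathrm e^{C_1j}\,\frac{|x-y|}{r(x)^5},
\]
and let $J$ be the first index with $\eta_J>1$. Since $4\sigma\le\delta$, it is enough to prove
\begin{equation}\label{goal}
|\bA(x)-\bA(y)|\le C'\gamma(x)\,r(x)^{3\delta}\,\eta_0^\sigma .
\end{equation}
For $J=0$ this follows from~\eqref{sizeA}. We assume $J\ge1$ and write $x_s=X_s(x)$ and $y_s=X_s(y)$.

\emph{Separation of the trajectories.} We have $\nabla X_s(z)=\bP(X_s(z))\bF(s)\bP(z)^{-1}$, where $\bF'=\bN\bF$ and $\bF(0)=\bI$. Since $\bN$ is bounded and $|\bP^{\pm1}|\lesssim r^{-1/4}$,
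\[
|\nabla X_s(z)|\lesssim\mathrm e^{C|s|}\big(r(z)\,r(X_s(z))\big)^{-1/4}.
\]
For $s\in I_j$, \eqref{tempered} gives $r(x_s)\gtrsim\mathrm e^{-j}r(x)^2$. As long as the image under $X_s$ of the segment $[x,y]$ stays within the distance $c_0r(x_s)$ of $x_s$, its length is therefore at most $C\mathrm e^{Cj}|x-y|/r(x)$. If $C_1$ is large, this is at most both $\eta_jr(x_s)^2$ and $\frac12c_0\eta_jr(x_s)$. By continuity in $s$, we conclude that
\begin{equation}\label{close}
|x_s-y_s|\le\eta_j\min\big\{r(x_s)^2,\ c_0r(x_s)\big\}\qquad\text{for }s\in I_j,\ j<J.
\end{equation}

\emph{An approximate solution.} Near $\mathcal V$ we have $R^\nu\approx r^\nu+|\psi|$, with $\nu\le2$ and $|\nabla\psi|\lesssim1$. So~\eqref{close} implies $R(y_s)\approx R(x_s)$, and hence $\bS(y_s)\approx\bS(x_s)$. Consequently
\[
\tilde\bA(s)=\bP(x_s)\,\bB(y_s)\,\bP(x_s)^T
\]
satisfies the hypothesis of Proposition~\ref{prop:stab}. The constant $\Lambda$ does not depend on $\sigma$ or $L'$, and neither do $q$ and $C_1$. We fix $\sigma\in(0,\delta/4]$ such that $q\,\mathrm e^{C_1\sigma}<1$.

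Put $\bS=\bS(x_s)$ and $\tilde\bZ=\bS^{-1}\bB(y_s)\bS^{-1}\approx\bI$. By~\eqref{odeB}, the matrix in the definition of $\mathcal E_j$ is
\[
\bH\tilde\bZ+\tilde\bZ\bH^T+\mathcal F_{\bG}(\tilde\bZ)-\mathcal F_{\tilde\bG}(\tilde\bZ),
\]
where $\bH=\bS^{-1}(\bN(y_s)-\bN(x_s))\bS$, $\bG=(\bE^T\bE)(x_s)$ and $\tilde\bG=\bS\diag(g,1/g)(y_s)\bS$. If $r(x_s)\le\rho_0/2$, both values of $\bN$ have the form~\eqref{N}; otherwise $\bS\approx\bI$. In both cases~\eqref{holderN} and~\eqref{close} give $|\bH|\le C'\eta_j^\sigma/h$. The matrices $\bG$ and $\tilde\bG$ are diagonal, and the logarithms of their entries differ by at most $C'\eta_j^\sigma$. By~\eqref{FG} and~\eqref{GW}, the whole expression is thus bounded by $C'\eta_j^\sigma W$. Now~\eqref{intW} yields $\mathcal E_j\le C'\eta_j^\sigma$.

\emph{Conclusion.} Since $\eta_J>1$, Proposition~\ref{prop:stab} gives
\[
d\big(\bA(x),\tilde\bA(0)\big)\le C'\sum_{j\le J}q^j\eta_j^\sigma\le C'\eta_0^\sigma .
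\]
Hence $|\bA(x)-\tilde\bA(0)|\le C'|\bA(x)|\eta_0^\sigma$. Finally $\bA(y)=\bD\tilde\bA(0)\bD^T$ with $\bD=\bP(y)\bP(x)^{-1}$, and $|\bD-\bI|\le C'\eta_0^\sigma$ by~\eqref{holderN}. With~\eqref{sizeA}, this proves~\eqref{goal}.
\cqfd

\subsection{The limit outside the wall layers}

\begin{proposition}\label{prop:limit}
At each re-entrant vertex, $\bA[\bu]$ satisfies property (iii) of Theorem~\ref{th:global}.
\end{proposition}

\proof
All limits are taken as $x$ tends to the vertex with $r(x)/\ell(x)\to0$. A subscript $x$ denotes a value at $x$. We have $R_x/\ell_x\to1$ and $h_x\sqrt{|\psi_x|}/\ell_x^a\to1$. For $t\le0$ we set, along the trajectory $X_{h_xt}(x)$,
\[
\bZ_x(t)=\bS_x^{-1}\bB\,\bS_x^{-1},\qquad g_1=\frac g{\Gamma_x},\qquad g_2=\frac1{g\,\Gamma_xh_x^2}.
\]
Fix $T>0$. Since $|(r^a)'|\lesssim\sqrt{|\psi|}$, we have $r^a\lesssim(1+T)\ell_x^a$ on $[-T,0]$. This interval is therefore eventually contained in one passage. By~\eqref{N} and~\eqref{odeB}, the matrix $\frac{\mathrm d}{\mathrm dt}\bZ_x-\bN\bZ_x-\bZ_x\bN^T$ is equal to
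\begin{equation}\label{scaled}
\begin{aligned}
&-\alpha\bZ_x\diag(g_1,g_2)\bZ_x-(1-2\alpha)h_x\bZ_x+(1-\alpha)\diag(g_2,g_1)&&\text{(Giesekus)},\\
&-\big((1-2\kappa)h_x+\kappa\tr(\diag(g_1,g_2)\bZ_x)\big)\big(\bZ_x-\diag(g_2,g_1)\big)&&\text{(PTT)}.
\end{aligned}
\end{equation}
We claim that the coefficients $h_x$, $g_1$, $g_2$ and $n$ converge in $L^2(-T,0)$. First, $h_x\to0$ and $g_2\le C_T\Gamma_x^{2\beta-2}\to0$. By Lemma~\ref{lem:b}(c), the backward trajectory has $r=o(\ell_x)$ until it reaches the upstream wall region. By~\eqref{time}, this takes a time $o(1)$ in the variable $t$. Where $r\ge\eta\ell_x$, with $\eta>0$ fixed, the angular distance to the wall tends to zero, by Lemma~\ref{lem:b}(a) and because $\nu>1+\lambda$. There Lemma~\ref{lem:b}(b) gives $(r^a)'=-2a\sqrt{g_0|\psi|}\,(1+o(1))$. Hence
\begin{equation}\label{limr}
(r/\ell_x)^a\longrightarrow2a\sqrt{g_0}\,|t|\qquad\text{uniformly on }[-T,0].
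\end{equation}
For each $t<0$ it follows that $n\to-2\sgn k$ and $g_1\to g_0(2a\sqrt{g_0}\,|t|)^{(\lambda-1)/a}$. The function $n$ is bounded, and the dyadic estimate in the proof of~\eqref{intW} shows that $g_1^2$ is uniformly integrable. The claim follows.

Let $x$ and $y$ both tend to the vertex in the above sense, and fix $J$. By~\eqref{tempered}, the first $J$ steps of $x$ lie in $[-h_xT,0]$ for some $T=T(J)$. We apply Proposition~\ref{prop:stab} along the trajectory of $x$ to
\[
\tilde\bA(s)=\bP(X_s(x))\,\bS_x\bZ_y(s/h_x)\bS_x\,\bP(X_s(x))^T .
\]
By~\eqref{limr}, the functions $R(X_{h_xt}(x))/R_x$ and $R(X_{h_yt}(y))/R_y$ have the same uniform limit. Since $\bB\approx\bS^2$, the hypothesis on $\tilde\bA$ eventually holds with $\Lambda$ independent of $J$. The expressions~\eqref{scaled} have degree at most two in the coefficients, so the claim gives $\mathcal E_j\to0$ for $j<J$. Therefore $\limsup d(\bZ_x(0),\bZ_y(0))\le Cq^J$ for every $J$. Thus $\bZ_x(0)=(\bE^{-1}\bA\bE^{-T})(x)$ converges to a positive definite matrix $\bZ_*$.

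The first column of $\bE$ is $\bb/\sqrt{\Gamma h}$. The second is negligible compared with it, since $1/(gh)\to0$. Moreover
\[
\frac{\bb\otimes\bb}{\Gamma h}=\frac{R^{(1-\beta)(1-\lambda)}}{4|\psi|}\,\bu\otimes\bu=\frac{1+o(1)}4\,|\psi|^m\,\bu\otimes\bu .
\]
This is (iii), with $c_*=(\bZ_*)_{11}/4$.
\cqfd

\section{Conclusion: proof of Theorems~\ref{th:global} and~\ref{th:local}}\label{sec:end}

\begin{lemma}\label{lem:cont}
Let $\bu_i$ and $\bu$ be admissible with the same $L$, and assume that $\bu_i\to\bu$ in $C^1$ on compact subsets of $\Omega^*$. Then $\bA[\bu_i]\to\bA[\bu]$ pointwise on $\Omega^*$.
\end{lemma}

\proof
Fix $x\in\Omega^*$. The trajectories of $x$ converge on bounded time intervals. By~\eqref{sizeA} and~\eqref{ode}, the values of $\bA[\bu_i]$ along these trajectories, their inverses and their derivatives are bounded on such intervals. Each subsequence thus has a further subsequence converging to a positive definite solution of~\eqref{ode} for $\bu$ on $(-\infty,0]$. This solution is unique.
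\cqfd

{\bf Proof of Theorem~\ref{th:global}~~}
Write $\bu_N=\sum k_O^N\bU_O+\bw_N$. Choose $L$ such that every field~\eqref{decomp} with $|k_O-k_O^N|\le|k_O^N|/2$ and $\|\nabla\bw-\nabla\bw_N\|_0\le1$ is admissible. This is possible by (H2). Then take $\sigma$ from Proposition~\ref{prop:holder}. By Lemma~\ref{lem:stokes}, $L'=1+\|\nabla\bw_N\|_\sigma$ is finite. Let $\mathcal K$ be the set of divergence-free fields of $H^1_0(\Omega)$ of the form~\eqref{decomp} with
\[
|k_O-k_O^N|\le|k_O^N|/2\quad(O\in\mathcal V),\qquad\|\nabla\bw-\nabla\bw_N\|_\sigma\le1 .
\]
This set is convex. By Ascoli's theorem, and since $\gamma\in L^2(\Omega)$, it is compact in $H^1_0(\Omega)$. For the same reason, convergence in $\mathcal K$ implies $C^1$ convergence on compact subsets of $\Omega^*$.

For $\bu\in\mathcal K$ put $\bT[\bu]=\varepsilon\bA[\bu]-\Rey\,\bu\otimes\bu$. Proposition~\ref{prop:holder} and the bound $|\bu|+r|\nabla\bu|\lesssim r^{1/2}$ give
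\begin{equation}\label{T}
|\bT[\bu]|+[\bT[\bu]]_\sigma\le C'(\varepsilon+\Rey)\,\gamma r^{2\delta}.
\end{equation}
By Lemma~\ref{lem:cont} and dominated convergence, $\bu\mapsto\bT[\bu]$ is continuous from $\mathcal K$ to $L^2(\Omega)$. The map
\[
\bu\longmapsto\bu_N+\mathcal S\bT[\bu]
\]
is therefore continuous from $\mathcal K$ to $H^1_0(\Omega)$. By~\eqref{T} and Lemma~\ref{lem:stokes}, it takes its values in $\mathcal K$ when $\varepsilon$ and $\Rey$ are small. Schauder's theorem provides a fixed point $\bu$. With $\bA=\bA[\bu]$ and the pressure of the Stokes problem, it solves~\eqref{system}.

Property (i) and the regularity of $\nabla\bu$ hold because $\bu\in\mathcal K$. The regularity of $\bA$ is given by Proposition~\ref{prop:holder}, property (ii) by~\eqref{sizeA}, and property (iii) by Proposition~\ref{prop:limit}.
\cqfd

{\bf Proof of Theorem~\ref{th:local}~~}
Take a polygon $\Omega$ with a single re-entrant vertex $O$, of angle $\omega$. Put $L=\max\{|k|,|k|^{-1}\}$ and take the corresponding $\sigma$. Let $\mathcal K$ be the set of fields $k\bU_O+\bw$ with $\bw\in H^1_0(\Omega)$ divergence-free and $\|\nabla\bw\|_\sigma\le1$. For $\bu\in\mathcal K$ and $\rho<\rho_1$, estimate~\eqref{T} gives
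\[
\|\chi(r/\rho)\,\bT[\bu]\|_\sigma\le C'(\varepsilon+\Rey)\,\rho^\delta .
\]
Write $\mathcal S(\chi(r/\rho)\bT[\bu])=\tilde k\,\bU_O+\tilde\bw$ as in Lemma~\ref{lem:stokes}. Whatever the values of $\varepsilon$ and $\Rey$, the map $\bu\mapsto k\bU_O+\tilde\bw$ sends $\mathcal K$ into itself if $\rho$ is small. It is continuous. Indeed, $\tilde k\bU_O+\tilde\bw$ depends continuously on $\bu$, the pair $(\tilde k,\tilde\bw)$ stays in a compact set, and the decomposition~\eqref{decomp} is unique.

By Schauder's theorem there is a fixed point, and it satisfies
\[
\bu=\mathcal S\big(\chi(r/\rho)\bT[\bu]\big)+(k-\tilde k)\bU_O .
\]
In $\Sigma_\rho$ the cut-off equals $1$ and $\bU_O=\bU$ solves the homogeneous Stokes system. Hence $\bu$ and $\bA[\bu]$ solve~\eqref{system} in $\Sigma_\rho$ with $\bbf=0$. The regularity and properties (i)--(iii) follow as in the previous proof.
\cqfd

\end{document}
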